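# A Convergent Fugacity Expansion for Stochastic Reaction Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Field-theoretic closures can describe reaction networks at low copy numbers well, but they come without error bounds. We derive closed linear equations for the means, two-time correlations and response functions of binary reaction networks with time-dependent rates, and prove that they converge to the solution of the chemical master equation. The expansion parameter is a fugacity attached to every newly created molecule, so order $K$ treats all repeated encounters among up to $K$ molecules exactly. After an explicit resummation the error decreases geometrically in $K$ for any rates, copy numbers and finite time. The constants depend on local properties of the network and not on the number of species. Below an explicit density threshold they are also independent of time and stay bounded for arbitrarily fast binary reactions. This threshold is optimal for networks in which new molecules arise only by inflow. For pair annihilation we show that the generalized self-consistent bubble resummation is incorrect at second order in the copy number for the two-time covariance, and at third order for the mean. The new equations are exact to any prescribed order.

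## I. Introduction

Gene regulation, enzyme kinetics and the early spread of an infection often involve only a few copies of each species. Their fluctuations are then comparable to their means, and they have to be described by the chemical master equation (CME) [1]. The state space of the CME grows exponentially with the number of species $P$.

Existing methods give up either tractability or error control. Stochastic simulation [2] is exact but yields samples rather than equations. Finite state projection [3] has error bounds but inherits the exponential state space. Convex optimization gives rigorous moment bounds [4], whose tightness is known only after the computation. Moment closures are cheap but can produce unphysical results [5]. The closure nearest to ours is that of Barzel and Biham [6], who discard all factorial moments above a cutoff and assess the outcome numerically.

Harsh and Sollich [7], building on Ref. [8], recently obtained closed equations for the means, correlations and responses of general binary networks. They combine a dynamical Plefka expansion in the interaction strength $\alpha$ with an ansatz, the generalized self-consistent bubble resummation (gSBR). This retains all terms through $\alpha^3$ in the means and $\alpha^2$ in the responses, and it outperforms standard approximations in their benchmarks. However, it is a single approximation, with no error bound and no sequence of refinements known to converge.

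Here we construct a convergent sequence for the same observables. The bubbles of gSBR sum repeated encounters of two molecules, and we sum those of any number by expanding in a fugacity. The resulting error bounds are uniform in $P$ and, below a density threshold, also in time and in the binary rates. We know of no earlier closure for general binary networks with such bounds.

Several of our tools come from other fields. Expansions in a Poisson intensity are known in queueing theory [9,10], and cluster expansions on trajectories have been developed for the dilute hard-sphere gas at short times [11]. We obtain analyticity from cluster-size tails as in percolation [12], and trace dependence backwards in time as in the clan-of-ancestors method [13]. The conformal resummation is that of Barvinok [14], in the form used by Wild and Alhambra [15] for quantum spins. Their estimates need bounded local interactions, whereas reaction propensities are unbounded. The main new step is a backward exploration bound that allows unbounded populations, autocatalysis and arbitrarily fast reactions.

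Section II introduces the networks. Section III derives the equations and states the error bounds, which are proved in Sec. IV and Appendices A–C. Section V gives applications, including an analytical comparison with gSBR, and Sec. VI concludes. Section IV can be omitted by readers who only wish to use the equations.

## II. Stochastic reaction dynamics

### A. Networks and observables

Let $\mathbf n=(n_1,\dots,n_P)$ be the copy numbers of species $X_1,\dots,X_P$. Reaction $\beta$ replaces the reactants $\mathbf r^\beta$ by the products $\mathbf s^\beta$, with propensity

$$
k_\beta(\tau)\,(\mathbf n)_{\mathbf r^\beta},\qquad (\mathbf n)_{\mathbf m}=\prod_i n_i(n_i-1)\cdots(n_i-m_i+1). \tag{1}
$$

We write $|\mathbf m|=\sum_i m_i$. As in Ref. [7], reactions are at most binary, $|\mathbf r^\beta|,|\mathbf s^\beta|\le2$, and the initial copy numbers are independent Poisson variables with means $\bar n_{0i}$. We assume that inflow delivers one molecule at a time, $\emptyset\to X_i$ at rate $k_{1i}$. Degradation $X_i\to\emptyset$ has rate $k_{2i}$. All rates are measurable and bounded on the time interval $[0,t]$ considered.

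For $\tau'\le\tau\le t$ the observables are

$$
\mu_i(\tau)=\langle n_i(\tau)\rangle,\quad N_{ij}(\tau,\tau')=\langle\delta n_i(\tau)\,\delta n_j(\tau')\rangle,\quad R_{ij}(\tau,\tau')=\frac{\delta\mu_i(\tau)}{\delta k_{1j}(\tau')}. \tag{2}
$$

The response $R_{ij}$ is the change in $\mu_i(\tau)$ caused by adding one $X_j$ at time $\tau'$.

### B. Families and newborn molecules

We partition the species into *families* $a,b,\dots$ subject to two rules:

1. In a reaction with two reactants, the products can be matched to distinct reactants of their own family.
2. In a reaction with one reactant and two products, at least one product is in the family of the reactant.

A single family containing all species always qualifies, so these rules exclude no network. Finer partitions generally give better bounds.

For each reaction we fix a largest such matching. We call the matched products $\mathbf h^\beta$ *heirs*, and the remaining product, if there is one, the *newborn*. Newborns arise only from inflow and from unary reactions. Unary reactions with a newborn will be called *births*.

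For example, the gene circuit $G\to G+X$, $G+X\rightleftharpoons G^*$, $X\to\emptyset$ has the families $\{G,G^*\}$ and $\{X\}$. Both translation and unbinding produce a newborn protein $X$.

### C. Local parameters

Choose copy number scales $\rho_a>0$ and nonnegative constants such that the following hold throughout $[0,t]$.

- The sources obey $\sum_{i\in a}\bar n_{0i}\le\rho_a$ and $\sum_{i\in a}k_{1i}\le\iota\rho_a$.
- Every species has $k_{2i}\ge\gamma$, where $\gamma=0$ is allowed.
- A molecule of family $a$ produces newborns of family $b$ at total rate at most $\sigma_{ab}$, with $\sum_b\sigma_{ab}\le\sigma$ and $\sum_a\rho_a\sigma_{ab}\le\sigma\rho_b$.
- A given pair of molecules from families $a$ and $b$ reacts at total rate at most $J_{ab}=J_{ba}$.

Such constants exist for every network. Let $\rho=\max_a\rho_a$, and let $\kappa$ and, for $\gamma>0$, $\varepsilon$ and $\eta$ satisfy

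$$
\kappa\ge\max_a\sum_b\rho_bJ_{ab},\qquad \varepsilon\ge\max_a\sum_b\frac{\rho_bJ_{ab}}{\gamma+J_{ab}/2},\qquad \eta=\frac\sigma\gamma, \tag{3}
$$

with $\kappa,\varepsilon>0$. Each sum runs only over the reaction partners of one family. These parameters therefore stay bounded as $P\to\infty$ in sparse networks, and also in dense networks with couplings of order $1/P$. Moreover, each term in $\varepsilon$ is at most $2\rho_b$, however fast the reaction.

## III. Dynamical fugacity expansion

### A. Deformed dynamics

We keep each initial molecule and each newborn independently with probability $z$, and discard it otherwise. The molecule added in the definition of $R_{ij}$ is treated in the same way. The physical network is recovered at $z=1$. In the Doi–Peliti representation [16], the initial means become $z\bar n_{0i}$ and the Hamiltonian is

$$
H_z=\sum_\beta k_\beta\left[z(1+\tilde\phi)^{\mathbf s^\beta}+(1-z)(1+\tilde\phi)^{\mathbf h^\beta}-(1+\tilde\phi)^{\mathbf r^\beta}\right]\phi^{\mathbf r^\beta}. \tag{4}
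$$

Reactions with two reactants have $\mathbf s^\beta=\mathbf h^\beta$ and are unaffected by $z$. An expansion in $z$ therefore treats them non-perturbatively.

### B. Closed equations

Consider the factorial moments $F_{\mathbf m}=\langle(\mathbf n)_{\mathbf m}\rangle$, whose hierarchy is well known [6,17]. Vandermonde's identity gives

$$
(\mathbf n)_{\mathbf r}\,(\mathbf n-\mathbf r+\mathbf s)_{\mathbf m}=\sum_{\mathbf l\le\mathbf m}\binom{\mathbf m}{\mathbf l}(\mathbf s)_{\mathbf l}\,(\mathbf n)_{\mathbf m-\mathbf l+\mathbf r}.
$$

We insert this into the deformed CME and expand $F_{\mathbf m}=\sum_pz^pF^{(p)}_{\mathbf m}$. The result is

$$
\partial_\tau F^{(p)}_{\mathbf m}=\sum_\beta k_\beta\sum_{\mathbf 0\ne\mathbf l\le\mathbf m}\binom{\mathbf m}{\mathbf l}\Big\{\big[(\mathbf h^\beta)_{\mathbf l}-(\mathbf r^\beta)_{\mathbf l}\big]F^{(p)}_{\mathbf m-\mathbf l+\mathbf r^\beta}+\big[(\mathbf s^\beta)_{\mathbf l}-(\mathbf h^\beta)_{\mathbf l}\big]F^{(p-1)}_{\mathbf m-\mathbf l+\mathbf r^\beta}\Big\}, \tag{5}
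$$

with

$$
F^{(p)}_{\mathbf m}(0)=\delta_{p,|\mathbf m|}\prod_i\bar n_{0i}^{m_i},\qquad F^{(p)}_{\mathbf m}(\tau)=0\quad\text{for }|\mathbf m|>p. \tag{6}
$$

The second identity holds because $|\mathbf m|$ molecules can be present only if all of them were kept. It is justified in Sec. IV A, together with the termwise expansion. Consequently, the equations with $p\le K$ close exactly.

For two-time quantities, let $G_{\mathbf m}(\tau)=\langle(\mathbf n(\tau))_{\mathbf m}\,n_j(\tau')\rangle$ and $D_{\mathbf m}(\tau)=\delta F_{\mathbf m}(\tau)/\delta k_{1j}(\tau')$. By the Markov property, their coefficients also obey Eq. (5) for $\tau\ge\tau'$, and they too vanish for $|\mathbf m|>p$. Their initial values are

$$
G^{(p)}_{\mathbf m}(\tau')=F^{(p)}_{\mathbf m+\mathbf e_j}(\tau')+m_jF^{(p)}_{\mathbf m}(\tau'),\qquad D^{(p)}_{\mathbf m}(\tau')=m_jF^{(p-1)}_{\mathbf m-\mathbf e_j}(\tau'), \tag{7}
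$$

where $\mathbf e_j$ is a unit vector. The observables are $\mu_i=F_{\mathbf e_i}$, $R_{ij}=D_{\mathbf e_i}$ and $N_{ij}=G_{\mathbf e_i}-\mu_i(\tau)\mu_j(\tau')$. The Taylor coefficients $f^{(p)}$ of each observable $f$ thus follow from finitely many linear differential equations, with no memory integrals.

### C. Resummation and error bounds

The plain series $\sum_pf^{(p)}$ need not converge. Following Refs. [14,15], we define for $L>0$

$$
\psi(w)=-\frac1L\ln\left[1-(1-e^{-L})w\right],\qquad \omega_{Kp}=\sum_{n\le K}[w^n]\,\psi(w)^p, \tag{8}
$$

where $[w^n]$ extracts a Taylor coefficient. The coefficients of $\psi$ are nonnegative and sum to one, so $0\le\omega_{Kp}\le1$. Our approximation of order $K$ is

$$
f_K=\sum_{p=0}^K\omega_{Kp}f^{(p)}. \tag{9}
$$

**Main result.** Let $f$ be $\mu_i(\tau)$, $N_{ij}(\tau,\tau')$ or $R_{ij}(\tau,\tau')$. Let $S_f$ be $\rho$, $\rho(1+\rho)$ or $1+\rho$, respectively.

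**(a) Any rates and copy numbers.** There are constants $L$ and $C$, depending only on $\kappa t$, $\sigma t$ and $\iota t$, such that for all $K$

$$
|f-f_K|\le C\,S_f\left(1+\tfrac12e^{-L}\right)^{-K}. \tag{10}
$$

**(b) All times.** Suppose that $\gamma>0$, $\iota\le\gamma$ and

$$
\varepsilon(1+\eta)<(1-\eta)^3. \tag{11}
$$

Then Eq. (10) holds with $L$ and $C$ depending only on $\varepsilon$ and $\eta$. For constant rates it also holds in the steady state.

**(c) Dilute networks.** If in addition $\delta=\varepsilon+\eta\le1/100$, no resummation is needed. With an absolute constant $C$,

$$
\Big|f-\sum_{p\le K}f^{(p)}\Big|\le C(33\delta)^{K+1}\times\begin{cases}\rho/\delta,&f=\mu_i,\\ (\rho/\delta)(1+\rho/\delta),&f=N_{ij},\\ (1+\rho/\delta)/\delta,&f=R_{ij}.\end{cases} \tag{12}
$$

Without births, Eq. (11) reduces to $\varepsilon<1$. This holds for all binary rates whenever the scales $\rho_b$ of the partners of each family sum to less than $1/2$.

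### D. Order in α and number of equations

Call $p-|\mathbf m|$ the *slack* of $F^{(p)}_{\mathbf m}$. Call two families adjacent if they occur in a common reaction. The nonzero terms on the right of Eq. (5) are of two kinds.

1. If $|\mathbf l|=1$ and the reaction is a birth (second bracket) or has two reactants (first bracket), the slack drops by one. At most one new family appears in the index, and it is adjacent to one already present.
2. In all other terms the slack is unchanged and no new family appears.

A calculation of $\mu_i^{(p)}$ starts at slack $p-1$, while the initial data (6) are nonzero only at slack zero. In Eq. (7), only the term $F_{\mathbf m+\mathbf e_j}$ changes the slack, lowering it by one.

First, multiply all rates other than inflow and degradation by $\alpha$, as in Ref. [7]. Each step of the first kind then costs a factor $\alpha$. Hence $\mu_i^{(p)}$ and $R_{ij}^{(p)}$ are $O(\alpha^{p-1})$, and $N_{ij}^{(p)}$ is $O(\alpha^{p-2})$. The plain sum to order $K$ therefore contains every perturbative term through $\alpha^{K-1}$ in the means and responses. Already $K=5$ exceeds both orders established for gSBR.

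Second, the number of equations is always at most $3(K+1)\binom{P+K}{K}$, and it is much smaller in sparse networks. Suppose that each family has at most $Q$ species and $\Delta$ neighbours. Then $\mu_i$ requires only indices supported in a connected set of at most $K$ families containing that of $i$. There are at most $(e\Delta)^k$ such sets of size $k$ [18], each supporting at most $\binom{QK+K}{K}\le[e(Q+1)]^K$ indices. Two-time quantities involve two such sets.

One observable therefore needs $e^{O(K)}$ equations. By Eq. (10), at fixed $t$ and fixed local parameters this number is *polynomial in the inverse error and independent of $P$*.

## IV. Convergence of the expansion

### A. Carriers and clans

We construct the dynamics for all $z\in[0,1]$ from one auxiliary population of *carriers*. Each carrier belongs to a family, and either holds one molecule of that family or is empty.

*Founders* of family $a$ are present at time zero in a Poisson number with mean $\rho_a$, and arrive afterwards at rate $\iota\rho_a$. Regardless of its contents, a carrier of family $a$ dies at rate $\gamma$ and produces carriers of family $b$ at rate $\sigma_{ab}$.

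A founder and its descendants form a *clan* $T$. The clans form a Poisson process with a finite intensity measure $\nu(dT)$. We write $n_b(T,s)$ for the number of carriers of family $b$ in $T$ alive at time $s$, and $|T|_s$ for the number of all carriers born in $T$ by then.

Each pair of living carriers has *contacts* at rate $J_{ab}$. Each carrier also has a private Poisson clock, fast enough for all its unary reactions without a newborn. Independent uniform marks on the events select actual reactions as follows.

- A founder receives a molecule $X_i$ with probability $\bar n_{0i}/\rho_a$ at time zero, or $k_{1i}/(\iota\rho_a)$ later. Otherwise it is empty.
- At a contact, a carrier birth or a private ring, each corresponding reaction of the current contents fires with probability equal to its rate divided by the clock rate.
- Heirs stay in the carriers of their matched reactants, and a newborn enters the new carrier.
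- A carrier's death removes its molecule. The private clock supplies the excess degradation rate $k_{2i}-\gamma$.

Finally, each carrier has an independent coin that succeeds with probability $z$. If the coin fails, the carrier stays empty. The molecule counts then jump with exactly the rates of the deformed network, and *only the coins depend on $z$*.

Suppose that a quantity with values in $[0,1]$ depends on $\mathcal N$ coins. Its average over them is a polynomial in $z$, and for complex $z$ the modulus of this polynomial is at most

$$
\sum_k\binom{\mathcal N}{k}|z|^k|1-z|^{\mathcal N-k}=(|z|+|1-z|)^{\mathcal N}. \tag{13}
$$

For a fixed network, the total number $\mathcal N_{\rm tot}$ of carriers has an exponential moment, since clan sizes are dominated by a geometric variable (Appendix B). By Eq. (13), all moments are therefore analytic near $z=0$, with bounds uniform on $[0,t]$. This justifies expanding the time-integrated hierarchy term by term.

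Summing over tuples of distinct carriers also gives $F_{\mathbf m}\le z^{|\mathbf m|}\langle\mathcal N_{\rm tot}^{|\mathbf m|}\rangle$ for $z\in[0,1]$, which proves Eq. (6). The same argument applies to $G_{\mathbf m}$ and $D_{\mathbf m}$.

### B. Backward exploration

Bounds uniform in $P$ require counting only the coins that matter. Add finitely many given *root* clans to the Poisson process and declare them active at time $t$. Now let time decrease. Whenever an inactive clan $T$ has a contact with an active clan, activate it and record the time $s_T$. Roots have $s_T=t$. On reaching time zero, set

$$
\mathcal N=\sum_{T\text{ active}}|T|_{s_T}.
$$

A contact of an active clan $T$ at a time $s\le s_T$ can only involve a clan $T'$ with $s_{T'}\ge s$. By induction over events in forward time, the contents of the roots on $[0,t]$ therefore depend only on the $\mathcal N$ coins counted here. The exploration itself does not use the coins.

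Appendices A–C construct constants $\theta>0$, $B\ge1$ and a weight $u(T,s)\ge1$ such that

$$
\langle e^{\theta\mathcal N}\rangle\le\prod_{T\text{ root}}u(T,t), \tag{14}
$$

$$
\int\nu(dT)\,n_b(T,s)\,u(T,t)\le B\rho_b,\qquad \langle u(T_0,t)\rangle\le B. \tag{15}
$$

Here $s\le t$, and $T_0$ is a clan started by one extra carrier at any time. In cases (a) and (b), $\theta$ and $B$ depend only on the parameters named in the main result. In case (c), one can take $e^\theta=1/(12.6\,\delta)$ and $B=1/\delta$.

### C. Analyticity in the fugacity

Fix $1<\xi<e^\theta$ and consider the ellipse

$$
\mathcal E_\xi=\{z:|z|+|1-z|<\xi\},
$$

which contains $[0,1]$. With $c=1/(\theta-\ln\xi)$ we have $\mathcal N\xi^{\mathcal N}\le ce^{\theta\mathcal N}$.

Write $n_i(\tau)$ as a sum of indicators over carriers, and take the clan of each carrier as the root. The Mecke formula [19] replaces the expected sum over clans by an integral over one added clan with measure $\nu$. Equations (13)–(15) then give $|\mu_i(z)|\le B\rho$ on $\mathcal E_\xi$.

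For $\langle n_i(\tau)n_j(\tau')\rangle$, pairs of carriers from different clans give two roots and contribute at most $B^2\rho^2$. Within one clan the second carrier can be chosen in at most $\mathcal N$ ways, so these pairs contribute at most $cB\rho$.

For the response we include $T_0$ among the roots. Its own carriers contribute at most $cB$ to the perturbed mean, and all other carriers at most $B^2\rho$.

Subtracting the product of means and the unperturbed mean, respectively, we obtain on $\mathcal E_\xi$

$$
|\mu_i|\le B\rho,\qquad |N_{ij}|\le cB\rho+2B^2\rho^2,\qquad |R_{ij}|\le cB+2B^2\rho. \tag{16}
$$

Each moment here is an average of polynomials with an integrable bound on $\mathcal E_\xi$. All three observables are therefore holomorphic in the ellipse.

### D. Error estimates

Let $\mathcal B$ be the bound on $f$ in Eq. (16). For (a) and (b), choose $\xi=e^{\theta/2}$, $L=4/(\xi-1)$ and $\varrho=1+e^{-L}/2$.

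For $|w|\le\varrho$, the number $1-(1-e^{-L})w$ has positive real part and modulus between $e^{-L}/2$ and $2$. Hence

$$
-\frac{\ln2}{L}\le\operatorname{Re}\psi\le1+\frac{\ln 2}{L},\qquad|\operatorname{Im}\psi|\le\frac{\pi}{2L}.
$$

The distance from $\psi(w)$ to $[0,1]$ is thus less than $2/L$, so $\psi(w)\in\mathcal E_\xi$. By Cauchy's estimate, the $n$th Taylor coefficient of $f(\psi(w))$ is at most $\mathcal B\varrho^{-n}$ in modulus. Since $\psi(0)=0$ and $\psi(1)=1$, the coefficients with $n\le K$ sum to $f_K$, and all of them sum to $f(1)$. Therefore

$$
|f-f_K|\le2e^L\mathcal B\,\varrho^{-K},
$$

which is Eq. (10).

For (c), choose $\xi=1/(14\delta)$, so that $c<10$. When $\delta\le1/100$, the disc $|z|\le1/(33\delta)$ lies in $\mathcal E_\xi$. Cauchy's estimate bounds the plain remainder by $\mathcal B(33\delta)^{K+1}/(1-33\delta)$, which gives Eq. (12).

It remains to treat the steady state in (b). Since $\sigma<\gamma$, the carriers form a subcritical branching process with immigration. It has uniformly bounded moments and returns to the empty state in finite mean time. The exact observables therefore converge as $\tau'\to\infty$ at fixed $\tau-\tau'$.

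The coefficients converge too. For $1\le|\mathbf m|\le p$, the homogeneous part of Eq. (5) describes at most $p$ molecules with no newborns, and these decay at rate at least $\gamma$. The bound thus passes to the limit. The stationary $F^{(p)}_{\mathbf m}$ are the unique solution of Eq. (5) with zero left-hand side and $F^{(p)}_{\mathbf 0}=\delta_{p0}$. This completes the proof.

## V. Applications

### A. Pair annihilation: comparison with gSBR

Consider $A+A\to\emptyset$ with initial mean $\rho$, in time units where $2k=1$. The hierarchy is $\partial_\tau F_m=-mF_{m+1}-\binom m2F_m$. Equations (5)–(7) give

$$
\begin{aligned}
\mu&=\rho-\rho^2(1-e^{-\tau})+\rho^3\left(\tfrac23-e^{-\tau}+\tfrac13e^{-3\tau}\right)+O(\rho^4),\\
N&=\rho-2\rho^2(1-e^{-\tau})+O(\rho^3).
\end{aligned} \tag{17}
$$

Here $\mathcal N_{\rm tot}$ is Poisson with mean $\rho$. For $\rho\le1/2$, Eq. (13) bounds $\mu(z)$ and $N(z)$ by an absolute constant on $|z|\le1/\rho$. The plain sum of order $K$ therefore has error $O(\rho^{K+1})$, uniformly in time and in the reaction rate.

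Expanding the equations of Ref. [7] instead (Appendix D) gives

$$
\begin{aligned}
\mu^{\rm gSBR}&=\rho-\rho^2(1-e^{-\tau})+\rho^3\left[-2+2(1+\tau+\tau^2)e^{-\tau}\right]+O(\rho^4),\\
N^{\rm gSBR}&=N-2\rho^2(1-e^{-\tau'})(1-e^{-(\tau-\tau')})+O(\rho^3).
\end{aligned} \tag{18}
$$

The cubic coefficients of the two means agree through $\tau^3$, as the perturbative accuracy of gSBR requires. At late times, or equivalently for fast reactions, the exact coefficient tends to $2/3$ while that of gSBR tends to $-2$. When both $\tau'$ and $\tau-\tau'$ are large, gSBR also doubles the leading interaction correction to the covariance.

At small $\rho$, order $K=2$ is thus already more accurate than gSBR for the time-lagged covariance, and order $K=3$ for the mean.

### B. Steady states of annihilation networks

Let species $X_i$ enter at rate $\gamma\rho_i$, decay at rate $\gamma$, and annihilate with $X_j$, $j\ne i$, at rate $k_{ij}$. Each species is its own family. The stationary equations give $F^{(1)}_{\mathbf e_i}=\rho_i$ and $F^{(2)}_{\mathbf e_i+\mathbf e_j}=2\gamma\rho_i\rho_j/(2\gamma+k_{ij})$. By Eq. (12),

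$$
\mu_i=\rho_i\left[1-\sum_{j\neq i}\frac{\rho_jk_{ij}}{\gamma+k_{ij}/2}\right]+O(\rho\varepsilon^2), \tag{19}
$$

with an absolute constant in the remainder, for any network size and any rates with $\varepsilon\le1/100$.

The effective rate $k_{ij}/(1+k_{ij}/2\gamma)$ in Eq. (19) is the sum of the geometric bubble series. This explains the form of $\varepsilon$: it is the bubble-resummed reaction rate per molecule, in units of the decay rate.

### C. Gene regulation, enzyme kinetics and SIR dynamics

Result (a) covers all three benchmarks of Ref. [7]. The families of the gene circuit were given in Sec. II B. Michaelis–Menten kinetics has the families $\{E,C\}$, $\{S\}$ and $\{X\}$, and the SIR model has the single family $\{S,I\}$.

In each case, no chain of births leads from a family back to itself. Then $\mathcal N_{\rm tot}$ is built from finitely many Poisson generations and has all exponential moments. By Eq. (13) the observables are entire in $z$. At any fixed time, even the plain series therefore converges faster than every geometric sequence, whatever the parameters.

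The uniformity in $P$ matters when many such units are coupled. Examples are genes repressing other genes, or households infecting neighbouring households, on a graph of bounded degree. With bounded local rates and initial means, neither the error bound nor the number of equations per observable grows with the number of units.

### D. Endemic infection: optimality of the threshold

Consider one family $\{S,I\}$, with both species decaying at rate $\gamma=1$. Let $S$ enter at rate $V$, and let $S+I\to2I$ have rate constant $\varepsilon_0/V$ with $\varepsilon_0>1$. Initially there are no $S$, and the number of $I$ is Poisson with mean $V$. We may take $\rho=V$, $\iota=1$, $\eta=0$ and $\kappa=\varepsilon=\varepsilon_0$.

In the deformed network, $n_S+n_I$ is Poisson with mean $zV$ at all times. For $z\in[0,1]$, the law of large numbers for density-dependent chains [20] gives $\mu_I/V\to y$ as $V\to\infty$. Here $\partial_\tau y=(\varepsilon_0z-1)y-\varepsilon_0y^2$ and $y(0)=z$, so

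$$
y(z,\tau)=\frac{z(\varepsilon_0z-1)}{\varepsilon_0z-e^{(1-\varepsilon_0z)\tau}}. \tag{20}
$$

At fixed $\tau$, Eq. (16) bounds $\mu_I/V$ on an ellipse independent of $V$. By Vitali's theorem, its Taylor coefficients converge to those of $y$.

As $\tau\to\infty$, $y$ tends to zero uniformly on $|z|\le1/(2\varepsilon_0)$, so every Taylor coefficient tends to zero. The physical value $y(1,\tau)$ instead tends to $1-1/\varepsilon_0>0$. No choice of fixed weights in Eq. (9) can then converge uniformly in $V$ and $\tau$. For $\eta=0$, the threshold $\varepsilon=1$ in result (b) therefore cannot be raised.

## VI. Conclusions and discussion

We have obtained closed equations for the means, correlations and responses of binary reaction networks that converge geometrically to the exact dynamics. They reach any prescribed order in both the interaction strength and the copy number. Their error bounds do not depend on the number of species and, under condition (11), extend to steady states and arbitrarily fast binary reactions.

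The guarantees have limits. The constants in result (a) are explicit but deteriorate very rapidly with $\kappa t$ and $\sigma t$, so they are not a practical guide to choosing $K$. Uniformity in $P$ requires bounded local parameters, which can fail when the reactions force one very large family. Result (b) excludes conserved species and strong bursts, for which only the finite-time bound is proved. We have made no numerical tests, and gSBR may remain the more economical approximation at copy numbers of order one.

It would be useful to extend the time-uniform bound to conserved genes and enzymes. A further question is whether the exact coefficients derived here can be built into a self-consistent memory kernel without losing error control.

## Appendix A: The exploration bound

Let $\ell$ be an exponential lifetime of rate $\gamma$, with $\ell=\infty$ if $\gamma=0$. For $J_{ab}>0$, the probability of no contact during a time $w$ with a partner that may die is

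$$
q_{ab}(w)=\langle e^{-J_{ab}\min(\ell,w)}\rangle=\frac{\gamma+J_{ab}e^{-(\gamma+J_{ab})w}}{\gamma+J_{ab}}.
$$

Let $v(s)\ge0$ be a bounded function. For a carrier $x$ of family $a(x)$ in a clan activated at $s_T$, let $e_x$ be the earlier of its death time and $s_T$. For $s\le s_T$ define

$$
\Phi(T;s_T,s)=\sum_{x\in T}\sum_b\rho_bJ_{a(x)b}\int_0^s\mathbf 1\{x\text{ alive at }s'\}\,q_{a(x)b}(e_x-s')\,v(s')\,ds',
$$

$$
u(T,s)=\exp\left[\theta|T|_s+\Phi(T;s,s)\right]. \tag{A1}
$$

The weight $u(T,s)$ depends only on the history of $T$ up to $s$. We show that Eq. (14) holds whenever

$$
\int\nu(dT)\,n_b(T,s)\,[u(T,s)-1]\le\rho_bv(s)\qquad\text{for all }b\text{ and }s\le t. \tag{A2}
$$

Condition on the exploration from $t$ down to $s$. By Poisson thinning [19], the inactive clans form a Poisson process of intensity $\nu(dT')e^{-W(T')}$. Here $W(T')$ is the contact rate of $T'$ with the then active clans, integrated over $(s,t]$. Contact clocks before $s$ have not been inspected. The activation intensity at $s$ is therefore

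$$
\nu(dT')\,e^{-W(T')}\sum_{x,y}J_{a(x)a(y)},
$$

where $x$ runs over living carriers of active clans and $y$ over living carriers of $T'$.

In each term, bound $W$ from below by the contribution of the pair $(x,y)$ alone. Given $T'$ up to $s$, the remaining lifetime of $y$ is exponential. Averaging over it replaces $e^{-W}$ by at most $q_{a(x)a(y)}(e_x-s)$. By Eq. (A2), the activation intensity integrated against $u(T',s)-1$ is then at most

$$
A(s)=\sum_x\sum_b\rho_bJ_{a(x)b}\,q_{a(x)b}(e_x-s)\,v(s).
$$

Now consider

$$
Z_s=\exp\sum_{T\text{ active at }s}\left[\theta|T|_{s_T}+\Phi(T;s_T,s)\right].
$$

As $s$ decreases, $\ln Z_s$ falls at rate $A(s)$ between activations. An activation of $T'$ multiplies $Z_s$ by $u(T',s)$. The expected gain from jumps is thus no larger than the continuous loss, so $Z$ is a nonnegative local supermartingale, and hence a supermartingale. Since $Z_0=e^{\theta\mathcal N}$ and $Z_t=\prod_{\rm roots}u(T,t)$, Eq. (14) follows.

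## Appendix B: Finite times

The descendants of a carrier, itself included, are dominated by a Yule process of rate $\sigma$ run for time $t$. Its size $Y$ is geometric with parameter $p_0=e^{-\sigma t}$. Set $\vartheta=p_0/2$. Since $e^\vartheta\le2/(2-p_0)$,

$$
\langle e^{\vartheta Y}\rangle=\frac{p_0e^\vartheta}{1-(1-p_0)e^\vartheta}\le2.
$$

To evaluate a $\nu$-integral weighted by $n_b(T,s)$, we sum over the ancestral line of the counted carrier. Using $\sum_a\rho_a\sigma_{ab}\le\sigma\rho_b$, lines with $j$ births have total intensity at most $\rho_b(1+\iota t)(\sigma t)^j/j!$.

Given the line, all other births are still Poisson. Each of its $j+1$ carriers, together with its descendants off the line, is therefore dominated by an independent copy of $Y$. Summing over $j$ gives

$$
\int\nu(dT)\,n_b(T,s)\,e^{\vartheta|T|_t}\le B\rho_b,\qquad B=2(1+\iota t)e^{2\sigma t}. \tag{B1}
$$

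Choose

$$
\Lambda=\frac{2\kappa B}{\vartheta},\qquad v(s)=Be^{-\Lambda(t-s)},\qquad\theta=\frac\vartheta2e^{-\Lambda t}.
$$

Since $q_{ab}\le1$, we have $\Phi(T;s,s)\le|T|_s\,\kappa v(s)/\Lambda=\vartheta|T|_sv(s)/(2B)$. Also $\theta\le\vartheta v(s)/(2B)$. Hence $u(T,s)\le\exp[\vartheta|T|_sv(s)/B]$.

As $v\le B$, convexity gives $u(T,s)-1\le[v(s)/B]\,e^{\vartheta|T|_s}$. Equation (B1) now yields Eq. (A2). Finally, $u(T,t)\le e^{\vartheta|T|_t}$ gives both parts of Eq. (15). The constants $\theta$ and $B$ depend only on $\kappa t$, $\sigma t$ and $\iota t$.

## Appendix C: All times

We may take $\iota=\gamma$, and we choose $v$ constant. A carrier of family $a$ that has lived for a time $\ell$ then contributes $\theta+v\chi_a(\ell)$ to $\ln u$, where

$$
\chi_a(\ell)=\sum_b\rho_bJ_{ab}\int_0^\ell q_{ab}(w)\,dw.
$$

This function is nondecreasing and concave with $\chi_a(0)=0$, so it is subadditive. Direct integration, with $\ell$ exponential in the average, gives

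$$
\langle\chi_a(\ell)\rangle=\sum_b\frac{\rho_bJ_{ab}}{\gamma+J_{ab}/2}\le\varepsilon,\qquad\chi_a(\ell)\le\varepsilon(1+\gamma\ell). \tag{C1}
$$

Suppose that $g>M\ge1$ and $v$ satisfy $\eta gM<1$ and

$$
\max_a\left\langle e^{v\chi_a(\ell)+\sigma(g-1)\ell}\right\rangle\le M,\qquad\frac{g}{1-\eta gM}-\frac1{1-\eta}\le v. \tag{C2}
$$

Set $e^\theta=g/M$. We first show that these conditions imply Eqs. (A2) and (15), and then solve them.

*Descendants.* The mean weight of a carrier together with all its descendants is at most $g$. Indeed, if the subtree of each child has mean weight at most $g$, the Poisson births during a lifetime $\ell$ contribute at most $e^{\sigma(g-1)\ell}$. The total is then at most $e^\theta M=g$. Induction over generations and monotone convergence prove the claim.

*Ancestral lines.* Consider a line with families $a_0,\dots,a_j=b$ that ends in a carrier alive at $s$. Let $\ell_0,\dots,\ell_j$ be the durations of its successive segments.

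For $i\ge1$, segment $i$ has measure $(\sigma_{a_{i-1}a_i}/\gamma)\,\gamma e^{-\gamma\ell_i}d\ell_i$. Given these segments, the founder's segment has measure $\rho_{a_0}$ times the law of an exponential lifetime cut off at time zero.

Each of the first $j$ carriers lives for a further exponential time after its segment ends. By subadditivity, this period and the descendants born during it contribute a factor of at most $M$. The conditional mean of $u(T,s)-1$ is therefore at most

$$
M^j\prod_{i=0}^je^{\theta+v\chi_{a_i}(\ell_i)+\sigma(g-1)\ell_i}-1.
$$

This expression is nonnegative and nondecreasing in each $\ell_i$. We may thus remove the cutoff and integrate over independent exponential $\ell_i$. The sum over families has total mass at most $\rho_b\eta^j$, so

$$
\int\nu(dT)\,n_b(T,s)[u(T,s)-1]\le\rho_b\sum_{j\ge0}\eta^j\left(M^jg^{j+1}-1\right)\le\rho_bv.
$$

This is Eq. (A2). For $u(T,t)$, the last carrier of the line also lives on after $s$, which costs one more factor $M$. Equation (15) follows with $B=gM/(1-\eta gM)\ge g$.

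*Case (b).* By Eq. (11), there is a number $\lambda$ with

$$
\frac{1+\eta}{(1-\eta)^2}<\lambda<\frac{1-\eta}{\varepsilon}.
$$

Take $g=1+d$ and $v=\lambda d$ with $0<d\le1/2$. By Eq. (C1), the exponent in Eq. (C2) has mean at most $(\lambda\varepsilon+\eta)d$ and is bounded by $d(1+\gamma\ell)$. We can therefore take $M=1+(\lambda\varepsilon+\eta)d+C_0d^2$ with an absolute constant $C_0$.

Since $\lambda\varepsilon+\eta<1$, sufficiently small $d$ gives $M<g$ and $\eta g^2<1$, as well as

$$
\frac g{1-\eta g^2}-\frac1{1-\eta}=\frac{1+\eta}{(1-\eta)^2}\,d+O(d^2)\le\lambda d.
$$

All conditions hold, with $d$ depending only on $\varepsilon$ and $\eta$.

*Case (c).* Take $g=1/(6\delta)$ and $v=2g$. The exponent in Eq. (C2) is at most $(1+\gamma\ell)/3$, so the average is at most $\frac32e^{1/3}<2.1$. With $M=2.1$ we have $\eta gM\le0.35$, and the second condition holds as well. This gives $e^\theta=1/(12.6\,\delta)$ and $B\le1/\delta$.

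## Appendix D: gSBR for pair annihilation

With $2k=1$, the Hamiltonian is $-(\tilde\phi+\tilde\phi^2/2)\phi^2$. The vertices of Ref. [7] are then $c_{1,0}=c_{2,0}=-\mu^2$, $c_{1,1}=c_{2,1}=-2\mu$ and $c_{1,2}=c_{2,2}=-2$. Write $C$ for the field correlator and $\Pi$ for the bubble chain. The gSBR equations become

$$
\begin{aligned}
\partial_\tau\mu&=-\mu^2-C(\tau,\tau),\\
C(\tau,\tau')&=\int_0^{\tau'}R(\tau,s)R(\tau',s)\,\partial_s\mu(s)\,ds,\\
\partial_\tau R(\tau,\tau')&=-2\mu(\tau)R(\tau,\tau')+4\int_{\tau'}^\tau\Pi(\tau,s)\mu(s)R(s,\tau')\,ds,\\
\Pi(\tau,\tau')&=\tfrac12R^2(\tau,\tau')-\int_{\tau'}^\tau R^2(\tau,s)\Pi(s,\tau')\,ds,
\end{aligned}
$$

with $\mu(0)=\rho$ and $R(\tau',\tau')=1$. The predicted covariance is $N^{\rm gSBR}=R(\tau,\tau')\mu(\tau')+C(\tau,\tau')$.

These are polynomial Volterra equations, so on a bounded time interval their solution is analytic in $\rho$ near zero. Subscripts below denote coefficients of powers of $\rho$.

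At the lowest orders, $\mu_1=1$, $R_0=1$ and $\Pi_0=\frac12e^{-(\tau-\tau')}$. It follows that

$$
R_1=-2\left(1-e^{-(\tau-\tau')}\right),\qquad\mu_2=-(1-e^{-\tau}),\qquad C_2(\tau,\tau')=\mu_2(\tau').
$$

Thus $N_2^{\rm gSBR}=R_1+2\mu_2(\tau')$. Subtracting the exact coefficient $-2(1-e^{-\tau})$ gives the second line of Eq. (18).

At third order,

$$
\partial_\tau\mu_3+\mu_3=-2\mu_2+2\int_0^\tau R_1(\tau,s)e^{-s}ds=-2(1-e^{-\tau})+4\tau e^{-\tau}.
$$

The solution with $\mu_3(0)=0$ is $-2+2(1+\tau+\tau^2)e^{-\tau}$, which gives the first line.
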